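\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\bf R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}

\title[Stability by linearization: elementary proofs]{H\"older stability by linearization\\ and inverse backscattering: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We simplify the proof of the Stefanov--Uhlmann theorem that a stable linearization and two interpolation estimates imply local uniqueness and conditional H\"older stability. The linear hypotheses combine into a single lower bound for the differential, and one triangle inequality then gives the theorem, with the optimal dependence on the a priori bound. We also give a self-contained proof of their stability estimate for acoustic backscattering near a constant speed. It replaces the pseudo-differential and Fredholm arguments by Radon's inversion formula and integration by parts.
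\end{abstract}

\maketitle

\section{Introduction}
A standard way to study a non-linear inverse problem near a reference model is to pass to the differential of the forward map. For ill-posed problems this needs care, since the norms in which the differential is stable are rarely those in which the Taylor remainder is small. The main result of Stefanov and Uhlmann \cite[Theorem~2]{SU09} says that interpolation can bridge the two pairs of norms. If the product $\mu$ of the interpolation exponents exceeds $1/2$, one gets local uniqueness and conditional H\"older stability with exponent $\mu$. The purpose of this note is to simplify the proofs of that theorem and of its application in \cite{SU09}.

The argument in \cite{SU09} carries a non-linear inequality, with a data term and a remainder term, through both interpolation estimates, and splits a fractional power of a sum each time. We interpolate on the linear level instead. The differential is then bounded below by the power $1/\mu<2$ of the norm, which dominates the quadratic remainder. The weak and the strong form of the theorem both follow from two displayed lines, see Theorem~\ref{thm_main}. The original proof is already short and we keep its final absorption step, so the gain here is one of economy and not a new principle.

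The theorem has been used in fixed angle and elastic scattering \cite{MPS,LMOSZ}. A version of its strong form is proved again in \cite[Appendix~A.4]{SYY}; we have not compared our argument with that one. Deriving conditional stability from a linear estimate and a bound on the remainder is also familiar in regularization theory, see for example the appendix of \cite{WH}.

The larger simplification concerns the recovery of a sound speed close to $1$ from backscattering data \cite[Theorem~4]{SU09}, which is Theorem~\ref{thm_bs} below. Uniqueness for this problem is due to \cite{SU97}, and stability estimates in other norms to \cite{Wang}. The proofs in \cite{SU97,SU09} pass to the frequency domain and rely on $L^2$ estimates for pseudo-differential operators with symbols of finite smoothness. We keep their integral identity and progressing wave expansion, both proved below, but invert in the time domain and in the maximum norm. Back-projection to a point $x$ returns the unknown at $x$, up to an error whose kernel is $O(\eps|x-y|^{-2})$ and thus has a small integral. No symbol calculus, $L^2$ boundedness theorem or linearization error appears. The weight in the back-projection is Beylkin's \cite{Bey}. Reducing a weighted Radon transform to a small perturbation of the identity is a classical idea \cite{LB,MQ}; see \cite{HZ} for a pseudo-differential treatment.

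Section~\ref{sec_abs} contains the proof of the abstract theorem. Section~\ref{sec_lin} proves a stability estimate for perturbed Radon transforms, and section~\ref{sec_bs} applies it to backscattering.

\section{The abstract problem}\label{sec_abs}
Let
\[
\B_1''\subset\B_1\subset\B_1',\qquad \B_2''\subset\B_2'\subset\B_2
\]
be Banach spaces with continuous inclusions. Assume that for some $\mu_1,\mu_2\in(0,1]$,
\begin{equation}\label{interp}
\|h\|_{\B_1}\le C\|h\|_{\B_1'}^{\mu_1}\|h\|_{\B_1''}^{1-\mu_1},\qquad
\|u\|_{\B_2'}\le C\|u\|_{\B_2}^{\mu_2}\|u\|_{\B_2''}^{1-\mu_2}
\end{equation}
for $h\in\B_1''$, $u\in\B_2''$. Let $\A$ map a neighborhood of $f_0\in\B_1$ to $\B_2$. We consider the following conditions at a point $g$. There is a bounded linear map $A_g:\B_1\to\B_2$ with
\begin{equation}\label{rem}
\|\A(f)-\A(g)-A_g(f-g)\|_{\B_2}\le C_0\|f-g\|_{\B_1}^2\quad\text{for }\|f-g\|_{\B_1}\le r_0,
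\end{equation}
where $r_0>0$. Moreover, $A_g$ maps $\B_1''$ to $\B_2''$, and
\begin{equation}\label{lin}
\|h\|_{\B_1'}\le C\|A_gh\|_{\B_2'},\qquad \|A_gh\|_{\B_2''}\le C\|h\|_{\B_1''},\qquad h\in\B_1''.
\end{equation}

\begin{theorem}\label{thm_main}
Assume \eqref{interp} with $\mu:=\mu_1\mu_2>1/2$.

(a) Let \eqref{rem}, \eqref{lin} hold at $g=f_0$. Then for every $K>0$ there is $\epsilon>0$ such that $\|f-f_0\|_{\B_1}\le\epsilon$ and $\|f\|_{\B_1''}\le K$ imply
\begin{equation}\label{est_a}
\|f-f_0\|_{\B_1}\le CK^{1-\mu}\|\A(f)-\A(f_0)\|_{\B_2}^{\mu},
\end{equation}
with $C$ independent of $K$. In particular, $\A(f)=\A(f_0)$ forces $f=f_0$ for such $f$.

(b) Let $\K\subset\B_1''$ be a continuously embedded Banach space, and let \eqref{rem}, \eqref{lin} hold uniformly for $\|g-f_0\|_{\K}$ small. Then there is $\epsilon>0$ such that $\|f_j-f_0\|_{\K}\le\epsilon$, $j=1,2$, implies
\[
\|f_1-f_2\|_{\B_1}\le C\|\A(f_1)-\A(f_2)\|_{\B_2}^{\mu}.
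\]
In particular, $\A$ is injective on that ball. Part (b) also holds for $\mu=1/2$.
\end{theorem}

\begin{remark}
The constant in \eqref{est_a} is given in \cite{SU09} as $CK^{2-\mu_1-\mu_2}$. Since
\[
2-\mu_1-\mu_2=(1-\mu)+(1-\mu_1)(1-\mu_2),
\]
ours implies it whenever $K$ is bounded away from $0$. If $f_0\ne0$, this covers all $K$, because (a) is vacuous for small $K$ and $\epsilon$. If $f_0=0$, the constant of \cite{SU09} can fail as $K\to0$, see Example~\ref{ex_K}. The uniformity of \eqref{rem} in (b) is implicit in the statement in \cite{SU09}. It is used in the proof there and cannot be dropped, see Example~\ref{ex_loop}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $\|h\|_{\B_1''}\le M$. Combining \eqref{interp} and \eqref{lin}, we get
\begin{equation}\label{one}
\|h\|_{\B_1}\le CM^{1-\mu_1}\|A_gh\|_{\B_2'}^{\mu_1}\le CM^{1-\mu}\|A_gh\|_{\B_2}^{\mu}.
\end{equation}
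Raise this to the power $p=1/\mu$ and take $h=f-g$. By \eqref{rem},
\begin{equation}\label{two}
\|h\|_{\B_1}^{p}\le C_1M^{p-1}\big(\|\A(f)-\A(g)\|_{\B_2}+C_0\|h\|_{\B_1}^2\big).
\end{equation}
When $M^{p-1}\|h\|_{\B_1}^{2-p}$ is small, the left side absorbs the last term, and $\|h\|_{\B_1}\le CM^{1-\mu}\|\A(f)-\A(g)\|_{\B_2}^\mu$.

For (b), take $g=f_1$, $f=f_2$ and $M=C\epsilon$; the small quantity is $O(\epsilon)$ for any $p\le2$. For (a), take $g=f_0$ and $M=2K$, and use $p<2$. This value of $M$ is allowed even if $f_0\notin\B_1''$. Indeed, (a) is vacuous for small $\epsilon$ unless $f_0$ is a $\B_1$-limit of some $f_n$ with $\|f_n\|_{\B_1''}\le K$, and then the inequality between the two ends of \eqref{one} passes from $f-f_n$ to $f-f_0$.
\end{proof}

The next two examples concern the formulation only and are not used in any proof.

\begin{example}\label{ex_K}
Let $\ell^2_s$ be the sequence space with norm $(\sum k^{2s}|f_k|^2)^{1/2}$ and unit coordinate vectors $e_k$. Take $\A(f)=f$, $f_0=0$, and
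\[
\B_2=\ell^2_{-1},\quad \B_1'=\B_2'=\ell^2_0,\quad \B_1=\ell^2_1,\quad \B_1''=\B_2''=\ell^2_4 .
\]
Then $\mu_1=3/4$, $\mu_2=4/5$ and $\mu=3/5$. The vectors $f=Kk^{-4}e_k$ tend to $0$ in $\B_1$, have $\B_1''$ norm $K$, and satisfy $\|f\|_{\B_1}=K^{2/5}\|\A(f)\|_{\B_2}^{3/5}$. So the factor $K^{1-\mu}$ is optimal for every $K$, while $K^{2-\mu_1-\mu_2}=K^{9/20}$ is too small as $K\to0$.
\end{example}

\begin{example}\label{ex_loop}
Define $\A:\R\to{\bf C}$ by $\A(x)=x+2x^2e^{\ii/x}$, $\A(0)=0$. It satisfies \eqref{rem} at each point, and $1/2\le|\A'|\le4$ near $0$, so \eqref{lin} holds uniformly. Put $m=2\pi n$. As $n\to\infty$, the curves $m^2\big(\A(1/(m+t))-1/m\big)$ converge in $C^1_{\rm loc}$ to $-t+2e^{\ii t}$. The limit crosses itself transversally at $t=-\pi/2\pm\tau$, where $\tau=2\sin\tau>0$. Hence $\A$ is not injective in any neighborhood of $0$.
\end{example}

\section{Stability of perturbed Radon transforms}\label{sec_lin}
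Fix $\rho>0$ and let $B=\{x\in\R^3;\ |x|\le\rho\}$. Let $H$ be the Heaviside function and $H_\sigma$ a standard mollification of it, so that $0\le H_\sigma\le1$. Suppose that $g\in C^{j+2}(B)$ is real with $\nabla g\ne0$, and that $p\in C^{j+1}(\R^3)$ is supported in $B$. With $L=|\nabla g|^{-2}\nabla g\cdot\nabla$ and $L^t$ its transpose, we have
\begin{equation}\label{parts}
\int\delta^{(j)}(g)\,p\dd y=\lim_{\sigma\to0}\int H_\sigma^{(j+1)}(g)\,p\dd y=\int H(g)\,(L^t)^{j+1}p\dd y .
\end{equation}
The convergence is bounded when $g$ and $p$ depend continuously on a parameter in a compact set. The only fact we need from integral geometry is Radon's inversion formula (see, e.g., \cite{Hel}),
\begin{equation}\label{radon}
\int_{S^2}\int\delta''\big((x-y)\cdot\nu\big)f(y)\dd y\dd\nu=-8\pi^2f(x),\qquad f\in C^4_0(\R^3).
\end{equation}
It follows by applying $\Delta_x$ to $\int_{S^2}\delta((x-y)\cdot\nu)\dd\nu=2\pi/|x-y|$.

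The following lemma controls all the error terms. The factor $2$ in the phase is the one that occurs in backscattering.

\begin{lemma}\label{lemma}
There are $\eps_0,C>0$ with the following property. Let $x\in B$ and $0\le j\le3$. Let $g\in C^5(B\times S^2)$ be real, with $\nabla_yg\ne0$ and
\begin{equation}\label{close}
\|g(y,\theta)-2(x-y)\cdot\theta\|_{C^5(S^2_\theta)}\le\eps_0|x-y|,\qquad y\in B.
\end{equation}
Then for every $p\in C^4(\R^3\times S^2)$ supported in $B\times S^2$,
\[
\Big|\int_{S^2}\int\delta^{(j)}(g)\,p\dd y\dd\theta\Big|\le C\int\frac{\|p(y,\cdot)\|_{C^4(S^2)}}{|x-y|^{j+1}}\dd y .
\]
\end{lemma}

\begin{proof}
We thicken the sphere to a shell, where the phase has no critical points. Extend $g$ and $p$ to $\eta\in\R^3\setminus0$ as positively homogeneous functions of degree $1$ and $0$, respectively. Choose $\chi\in C_0^\infty((1,2))$ with $\int\chi(\lambda)\lambda^{1-j}\dd\lambda=1$. Since $\delta^{(j)}$ is homogeneous of degree $-j-1$, the integral in the lemma equals
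\[
\lim_{\sigma\to0}\int\Big[\int_{\R^3}H_\sigma^{(j+1)}\big(g(y,\eta)\big)\,p(y,\eta)\chi(|\eta|)\dd\eta\Big]\dd y .
\]
Fix $y\ne x$ and let $D$ be the derivative in $\eta$ in the direction $(x-y)/|x-y|$. By \eqref{close}, $Dg=|x-y|(2+O(\eps_0))$ in $C^4(\{1\le|\eta|\le2\})$. Write $H_\sigma^{(j+1)}(g)=((Dg)^{-1}D)^{j+1}H_\sigma(g)$ and integrate by parts $j+1$ times. As $|H_\sigma|\le1$, the bracket is at most $C|x-y|^{-j-1}\|p(y,\cdot)\|_{C^4}$, uniformly in $\sigma$.
\end{proof}

Given real $\psi,b_0,b_1,b_2\in C^6(B\times S^2)$ with $\nabla_y\psi\neq0$, set
\begin{equation}\label{defA}
Af(t,\theta)=\sum_{j=0}^2\int b_j(y,\theta)\,\delta^{(j)}\big(t-\psi(y,\theta)\big)f(y)\dd y .
\end{equation}

\begin{proposition}\label{pr_radon}
There are $\eps,C>0$, depending on $\rho$ only, so that if $\psi-2y\cdot\theta$, $b_2-1$, $b_1$ and $b_0$ have $C^6$ norms at most $\eps$, then
\[
\|f\|_{L^\infty}\le C\sup_{x\in B,\ \theta\in S^2}\big|Af(\psi(x,\theta),\theta)\big|
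\]
for every $f\in C^4(\R^3)$ supported in $B$.
\end{proposition}

\begin{proof}
Fix $x\in B$ and put $\xi(\theta)=\nabla_x\psi(x,\theta)$, which is $2\theta+O(\eps)$ in $C^5(S^2)$. Then $\theta\mapsto\nu=\xi/|\xi|$ is a diffeomorphism of $S^2$. Let $J$ be its Jacobian. The weight $w(\theta)=|\xi|^3J/b_2(x,\theta)$ is uniformly bounded in $C^4(S^2)$. Introduce the phases
\[
g_0=(x-y)\cdot\xi(\theta),\qquad g_1=\psi(x,\theta)-\psi(y,\theta),\qquad g_s=g_0+s(g_1-g_0).
\]
For small $\eps$, each $g_s$, $0\le s\le1$, satisfies the hypotheses of Lemma~\ref{lemma}. Taylor's formula gives $\|(g_1-g_0)(y,\cdot)\|_{C^4(S^2)}\le C\eps|x-y|^2$.

Suppressing $\theta$, we write the kernel of $Af(\psi(x,\theta),\theta)$ as
\begin{equation}\label{split}
\begin{split}
b_2(x)\delta''(g_0)&+b_0(y)\delta(g_1)+b_1(y)\delta'(g_1)+\big(b_2(y)-b_2(x)\big)\delta''(g_1)\\
&+b_2(x)\int_0^1(g_1-g_0)\,\delta'''(g_s)\dd s .
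\end{split}
\end{equation}
This is the fundamental theorem of calculus for $H_\sigma'''$ in place of $\delta''$, and it passes to the limit by \eqref{parts}. Multiply by $w(\theta)f(y)$ and integrate in $y$ and $\theta$. Since $\delta''(g_0)=|\xi|^{-3}\delta''((x-y)\cdot\nu)$, the first term gives exactly $-8\pi^2f(x)$, by \eqref{radon}. Each of the other four gives an integral as in Lemma~\ref{lemma}, for $j=0,1,2,3$ in turn, with
\[
\|p(y,\cdot)\|_{C^4(S^2)}\le C\eps|x-y|^{j-1}|f(y)|.
\]
(For $j=0$ we use $|x-y|\le2\rho$.) Therefore
\[
\Big|8\pi^2f(x)+\int_{S^2}w(\theta)\,Af(\psi(x,\theta),\theta)\dd\theta\Big|\le C\eps\int_B\frac{|f(y)|}{|x-y|^2}\dd y\le C\eps\|f\|_{L^\infty}.
\]
Choose $x$ where $|f|$ is largest and absorb the right side.
\end{proof}

\section{An application: backscattering for the acoustic equation}\label{sec_bs}
We use the setting of \cite{SU97,SU09}. Let $c>0$ be a sound speed on $\R^3$ with $c=1$ outside $B$. For $\theta\in S^2$, let $u(t,x,\theta)$ solve
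\[
(\partial_t^2-c^2\Delta)u=0,\qquad u=u_0:=\delta(t-x\cdot\theta)\quad\text{for }t<-\rho .
\]
The scattering kernel is the following limit of distributions in $s$:
\[
S(s,\omega,\theta)=-\frac1{2\pi}\lim_{t\to\infty}(t+s)\big(\partial_t(u-u_0)\big)\big(t,(t+s)\omega,\theta\big).
\]
Let $P_\theta$ be the plane $x\cdot\theta=-\rho$, measure distances in the metric $c^{-2}\mathrm{d}x^2$, and fix
\begin{equation}\label{T}
T>2\max\{\dist(P_\theta,x);\ x\in B,\ \theta\in S^2\}-2\rho .
\end{equation}
The data are
\[
a_T(\lambda,-\theta,\theta)=\frac{2\pi}{\ii\lambda^3}\int e^{-\ii s\lambda}S_T(s,-\theta,\theta)\dd s,\qquad S_T=H(s+T)S,\quad\lambda>0 .
\]
About the cut-off we use only that $S_T$ is real, equals $S$ for $s>-T$, and vanishes for $s<-T$. A tilde marks the objects associated with a second speed $\tilde c$.

\begin{theorem}\label{thm_bs}
For every $\mu\in(0,1)$ there are $k\ge2$ and $\eps>0$, depending only on $\mu$ and $\rho$, such that the following holds. Let $c=\tilde c=1$ outside $B$, let $\|c-1\|_{C^k}+\|\tilde c-1\|_{C^k}\le\eps$, and let $T$ satisfy \eqref{T} for both speeds. Then for every $\lambda_0\ge0$,
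\begin{equation}\label{est_bs}
\|\tilde c-c\|_{L^\infty}\le C\Big(\sup_{\lambda>\lambda_0,\ \theta\in S^2}(1+\lambda)\big|(\tilde a_T-a_T)(\lambda,-\theta,\theta)\big|\Big)^{\mu},
\end{equation}
with $C=C(\mu,\rho,T,\lambda_0)$.
\end{theorem}

\begin{proof}
Fix an integer $N\ge5$ with $1-3/(N-1)\ge\mu$. Set $h_{-1}=\delta$ and $h_j(t)=t^jH(t)/j!$ for $j\ge0$. We write $*$ for convolution in $t$, so that $h_i*h_j=h_{i+j+1}$. The two propositions below are facts about the forward problem, known from \cite{SU97}.

\begin{proposition}\label{pr_go}
If $k$ is large and $\eps$ is small, depending on $N$ and $\rho$, then
\begin{equation}\label{go}
u=\sum_{j=-1}^N\alpha_j(x,\theta)h_j\big(t-\phi(x,\theta)\big)+r(t,x,\theta),\qquad x\in B,\ t<4\rho,
\end{equation}
where $\phi=\dist(P_\theta,x)-\rho$. The functions $\phi-x\cdot\theta$, $\alpha_{-1}-1$, $\alpha_0,\dots,\alpha_N$ are $O(\eps)$ in $C^{N+1}(B\times S^2)$. The remainder vanishes for $t<-\rho$, and $\partial_t^lr$ is continuous and $O(\eps)$ for $l\le N-1$.
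\end{proposition}

\begin{proof}
The geodesics leaving $P_\theta$ in the direction $\theta$ are small perturbations of parallel lines, and those that miss $B$ are unperturbed. For small $\eps$ they foliate the slab $-\rho\le x\cdot\theta\le5\rho$. Integrating along them, we solve in $x\cdot\theta\le5\rho$ the equations
\[
|\nabla\phi|^2=c^{-2},\qquad(2\nabla\phi\cdot\nabla+\Delta\phi)\alpha_j=\Delta\alpha_{j-1},\qquad\alpha_{-2}=0,
\]
with $\phi=x\cdot\theta$, $\alpha_{-1}=1$ and $\alpha_0=\dots=\alpha_N=0$ for $x\cdot\theta\le-\rho$. On $B$, the arc length $\phi+\rho$ is the distance to $P_\theta$. Each step loses finitely many derivatives. So for large $k$ the deviations from the unperturbed values are $O(\eps)$ in $C^{N+1}$, and they vanish outside a fixed bounded set.

For $t<4\rho$ the sum in \eqref{go} vanishes near $x\cdot\theta=5\rho$, and we extend it by zero. Then, on all of $\R^3$,
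\[
(c^{-2}\partial_t^2-\Delta)r=Q:=(\Delta\alpha_N)h_N(t-\phi),\qquad r=0\quad\text{for }t<-\rho .
\]
We have $\partial_t^lQ=O(\eps)$ in $C_tL^2_x$ for $l\le N$. The energy estimate gives $\partial_t^lr=O(\eps)$ in $C_tL^2_x$ for $l\le N+1$. For $l\le N-1$, the same bound follows for $\Delta\partial_t^lr=c^{-2}\partial_t^{l+2}r-\partial_t^lQ$. It remains to use $H^2(\R^3)\subset C\cap L^\infty$. All terms depend continuously on $\theta$.
\end{proof}

\begin{proposition}\label{pr_id}
Let $q=\tilde c^{-2}-c^{-2}$ and $F(t,\theta)=\int q(x)\,(\tilde u*u)(t,x,\theta)\dd x$. Then $F=0$ for $t<-2\rho$, and
\[
8\pi^2(\tilde S-S)(-t,-\theta,\theta)=\partial_t^3F(t,\theta).
\]
\end{proposition}

\begin{proof}
For $x\in B$, the waves $u_0$, $u$, $\tilde u$ vanish when $t<-\rho$, so their convolutions are defined and vanish when $t<-2\rho$. The waves are also $t$-derivatives of continuous functions: replace $\delta$ by $h_l$, $l\gg1$, in the incident wave and use the energy argument above. This justifies the following computations in the sense of distributions in $t$.

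Put $m=c^{-2}-1$, and let $Ev(t,x)=\int\frac{v(t-|x-y|,y)}{4\pi|x-y|}\dd y$ be the retarded potential. Since $(\partial_t^2-\Delta)u=-m\partial_t^2u$,
\begin{equation}\label{LS}
u_0=u+\partial_t^2E(mu)=\tilde u+\partial_t^2E(\tilde m\tilde u).
\end{equation}
As $t\to\infty$, we have $t-|(t+s)\omega-y|\to y\cdot\omega-s$, locally uniformly with all derivatives. Hence
\[
8\pi^2S(s,\omega,\theta)=\int m(y)(\partial_t^3u)(y\cdot\omega-s,y,\theta)\dd y .
\]
With the notation $\langle v,v'\rangle=\int v*v'\dd x$, this gives $8\pi^2S(-t,-\theta,\theta)=\partial_t^3\langle mu,u_0\rangle$. The kernel of $E$ is symmetric in $x$ and $y$, so $\langle\tilde m\tilde u,E(mu)\rangle=\langle mu,E(\tilde m\tilde u)\rangle$. By \eqref{LS},
\[
\langle\tilde m\tilde u,u_0\rangle-\langle mu,u_0\rangle=\langle\tilde m\tilde u,u\rangle-\langle mu,\tilde u\rangle=F. \qedhere
\]
\end{proof}

We now bound $q$ in terms of $F$. Convolving the expansions \eqref{go} of $\tilde u$ and $u$, we get for $x\in B$ and $t<3\rho$
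\begin{equation}\label{conv}
\tilde u*u=\sum_{j=-1}^{2N+1}\beta_jh_j(t-\psi)+R,\qquad\psi=\phi+\tilde\phi .
\end{equation}
Here $\psi-2x\cdot\theta$, $\beta_{-1}-1$ and the other $\beta_j$ are $O(\eps)$ in $C^{N+1}$. Each term of $R$ is a convolution of $r$ or $\tilde r$ with a measure in $t$ of bounded mass on $[-\rho,4\rho)$. Thus $\partial_t^lR$ is continuous and $O(\eps)$ for $l\le N-1$. Differentiating \eqref{conv} twice, we find
\[
\partial_t^2F=Aq+O\big(\eps\|q\|_{L^\infty}\big),\qquad t<3\rho,
\]
where $A$ is the operator \eqref{defA} with $b_2=\beta_{-1}$, $b_1=\beta_0$, $b_0=\beta_1$.

Let $T_1=\min(T,3\rho)$ and $I=[-2\rho,T_1)$. For small $\eps$, condition \eqref{T} shows that $T_1\ge\rho$ and that $\psi$ takes its values in $I$. Proposition~\ref{pr_radon} therefore gives, after absorbing the $O(\eps)$ term,
\begin{equation}\label{lip}
\|q\|_{L^\infty}\le C\sup_{t\in I,\ \theta\in S^2}|\partial_t^2F(t,\theta)| .
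\end{equation}
By \eqref{conv} and \eqref{parts}, we also have the a priori bound
\begin{equation}\label{apriori}
\|F(\cdot,\theta)\|_{C^{N-1}(I)}\le C .
\end{equation}

What remains is a question in one variable. Let $d$ be the supremum in \eqref{est_bs}; we may assume $d\le1$. Fix $\theta$ and put $G(t)=(\tilde S_T-S_T)(-t,-\theta,\theta)$. By Proposition~\ref{pr_id}, $G$ is a real distribution supported in $[-2\rho,T]$, and $8\pi^2G=\partial_t^3F$ for $t<T$. The definition of $a_T$ gives $|\hat G(\lambda)|\le d\lambda^2$ for $|\lambda|>\lambda_0$.

Choose $\chi\in C_0^\infty(\R)$ equal to $1$ on $[0,5\rho]$, and let $V=8\pi^2(\chi h_2)*G$. Then $V=F$ for $t<T_1$, and $V$ is supported in a compact interval $I_1$ that depends only on $T$ and $\rho$. Since $\widehat{\chi h_2}=O((1+|\lambda|)^{-3})$, we have $|\hat V(\lambda)|\le Cd/(1+|\lambda|)$ for $|\lambda|>\lambda_0$. In particular, $V\in L^2$.

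The missing low frequencies are harmless, as was also observed in \cite{SU09}. With the unitary Fourier transform, the map $v\mapsto\hat v|_{[-\lambda_0,\lambda_0]}$ is Hilbert--Schmidt on $L^2(I_1)$, so it attains its norm. That norm is less than $1$, because $\hat v$ is entire and cannot vanish for $|\lambda|>\lambda_0$ unless $v=0$. By Plancherel's theorem,
\[
\|F(\cdot,\theta)\|_{L^2(I)}\le\|V\|_{L^2}\le C\|\hat V\|_{L^2(|\lambda|>\lambda_0)}\le Cd .
\]
Sobolev embedding on $I$ and interpolation with \eqref{apriori} now give
\[
\|\partial_t^2F(\cdot,\theta)\|_{L^\infty(I)}\le C\|F(\cdot,\theta)\|_{H^3(I)}\le Cd^{\,1-3/(N-1)}\le Cd^{\,\mu}.
\]
Together with \eqref{lip} and $|\tilde c-c|\le C|q|$, this proves \eqref{est_bs}.
\end{proof}

\begin{remark}
The H\"older loss comes only from the last step, that is, from the norm in which the data are measured. Estimate \eqref{lip} and Proposition~\ref{pr_id} give directly the Lipschitz bound
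\[
\|\tilde c-c\|_{L^\infty}\le C\sup_{\theta\in S^2}\int_{-T_1}^{2\rho}\big|(\tilde S-S)(s,-\theta,\theta)\big|\dd s .
\]
Theorem~\ref{thm_main} is not needed here, since Proposition~\ref{pr_id} is exact and Proposition~\ref{pr_radon} is uniform in the pair $c,\tilde c$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bey}
G.~Beylkin, \emph{The inversion problem and applications of the generalized Radon transform}, Comm. Pure Appl. Math. \textbf{37} (1984), 579--599.

\bibitem{Hel}
S.~Helgason, \emph{The Radon transform}, 2nd ed., Birkh\"auser, Boston, 1999.

\bibitem{HZ}
A.~Homan and H.~Zhou, \emph{Injectivity and stability for a generic class of generalized Radon transforms}, arXiv:1502.06510.

\bibitem{LMOSZ}
M.~Lassas, S.~Ma, L.~Oksanen, M.~Salo and J.~Zhai, \emph{Determination of an anisotropic perturbation in elastic inverse scattering}, arXiv:2604.27390.

\bibitem{LB}
M.~M. Lavrent'ev and A.~L. Bukhgeim, \emph{A class of operator equations of the first kind}, Funct. Anal. Appl. \textbf{7} (1973), 290--298.

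\bibitem{MPS}
S.~Ma, L.~Potenciano-Machado and M.~Salo, \emph{Fixed angle inverse scattering for sound speeds close to constant}, arXiv:2109.07761.

\bibitem{MQ}
A.~Markoe and E.~T. Quinto, \emph{An elementary proof of local invertibility for generalized and attenuated Radon transforms}, SIAM J. Math. Anal. \textbf{16} (1985), 1114--1119.

\bibitem{SU97}
P.~Stefanov and G.~Uhlmann, \emph{Inverse backscattering for the acoustic equation}, SIAM J. Math. Anal. \textbf{28} (1997), 1191--1204.

\bibitem{SU09}
P.~Stefanov and G.~Uhlmann, \emph{Linearizing non-linear inverse problems and an application to inverse backscattering}, J. Funct. Anal. \textbf{256} (2009), 2842--2866. Statements are quoted from arXiv:0809.0270.

\bibitem{SYY}
Y.~Sun, Y.~Yang and Y.~Yang, \emph{Multi-spectral QPAT with frequency-averaged measurements}, arXiv:2609.12232.

\bibitem{Wang}
J.-N. Wang, \emph{Stability estimate of an inverse acoustic backscattering problem}, Inverse Problems \textbf{14} (1998), 197--207.

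\bibitem{WH}
F.~Werner and B.~Hofmann, \emph{Convergence analysis of (statistical) inverse problems under conditional stability estimates}, arXiv:1905.09765.

\end{thebibliography}

\end{document}
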